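\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*)}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\e{{\mathbf e}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Short loops and the oriented topology of surface singularities]
{Short loops and the oriented topological type of normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of a theorem of Fantini and Pichon: the inner bilipschitz type of a normal complex surface germ determines its oriented topological type and its minimal plumbing graph.
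The proof does not use the bilipschitz classification of surface germs.
For Hirzebruch--Jung and cusp singularities, where the fundamental group does not suffice, the question comes down to choosing between two supplementary cones in a plane lattice, and the class of one short loop makes this choice.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)\subset(\C^n,0)$ be a germ of normal complex surface.
Its \emph{link} is the oriented $3$-manifold cut out on $X$ by a small sphere centered at $0$, and the Conical Structure Theorem \cite[9.3.6]{BCR98} identifies $(X,0)$ with the cone over it.
The link can be rebuilt, with its orientation, from the \emph{minimal plumbing graph}, the weighted dual graph of the minimal good resolution of $(X,0)$.
The germ also carries an \emph{inner metric}, given by the infimum of the lengths of paths in $X$, whose bilipschitz class does not depend on the embedding.
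Our purpose is to give a simpler proof of the following result.

\begin{maintheorem}[Fantini--Pichon {\cite[Theorem~C]{FP25}}]
\label{thm:main}
If two germs of normal complex surfaces are inner bilipschitz homeomorphic, then they have the same minimal plumbing graph and they are orientation-preserving homeomorphic.
\end{maintheorem}

The given homeomorphism is not assumed to preserve the orientation or to be subanalytic.
As in \cite{FP25}, the starting point is a theorem of Neumann \cite[Theorems~2 and~3]{Neu81}: the fundamental group of the link of a normal surface singularity determines its minimal plumbing graph, unless it is a Hirzebruch--Jung (that is, cyclic quotient) singularity or a cusp singularity.
The content of Theorem~\ref{thm:main} therefore lies in the following statement, which is equivalent to the restriction of Theorem~\ref{thm:main} to these two families because their members are determined by their graphs.

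\begin{maintheorem}
\label{thm:toric}
Let $(X,0)$ and $(X',0)$ be two Hirzebruch--Jung singularities, or two cusp singularities.
If there is an inner bilipschitz homeomorphism $\phi\colon(X,0)\to(X',0)$, then the two germs are analytically isomorphic.
\end{maintheorem}

Fantini and Pichon treat these families by means of the complete inner bilipschitz classification of Birbrair, Neumann, and Pichon \cite[Theorem~1.9]{BNP14}.
They rebuild the graph piece by piece from the thick-thin decomposition, the inner rates, and the foliations of the thin zones.
We need none of these invariants, nor the $h$-cobordism results of \cite{FP25} on arbitrary homeomorphisms, which we do not reprove.

Our argument goes as follows.
A singularity of either family is built from a lattice $N\subset\R^2$ and the positive quadrant $\sigma$.
We show that $\phi$ induces an isomorphism $\Phi\colon N\to N'$ which preserves the union of the coordinate axes.
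Up to sign, $\Phi$ then sends $\sigma$ either to itself, in which case the germs are isomorphic, or to an adjacent quadrant.
To exclude the second case we look at an essential loop which is much shorter than its distance to the origin.
Some monomial has winding number zero along such a loop, and this forces its class to lie outside $\pm\sigma$.
The same applies to its image under $\phi$, so $\Phi$ cannot exchange the two pairs of opposite quadrants.
Apart from Neumann's theorem and the classical toric descriptions of the two families, the only substantial result that we quote is Laufer's description of the maximal ideal of a cusp \cite{Lau77}.

Several ingredients have earlier sources.
Rapidly shrinking loops, usually called \emph{fast loops}, were introduced as obstructions to metric conicalness by Birbrair, Fernandes, and Neumann \cite{BF08,BFN08}.
In particular, our way of producing them, in the level sets of a monomial of least weight, is that of \cite[proof of Theorem~2]{BFN08}.
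The sets $R_\epsilon(u)$ of Section~\ref{sec:HJ} are elementary substitutes for the thin zones of \cite{BNP14}, and the importance for this problem of the direction in which those zones collapse was pointed out in \cite{FP25}.
Popescu-Pampu \cite{PP07} explains the change of orientation of the link in terms of supplementary cones.
What we add is the observation that the quadrant containing one such loop is all that is needed, and that it can be found directly with winding numbers.

Normality is used through our description of the maximal ideal, and we make no claim about non-normal germs; see Cherik \cite{Che26} for their inner classification.

\section{Short loops and reduction to Theorem~\ref{thm:toric}}

We write $X^*$ for the intersection of $X\setminus\{0\}$ with a small ball, and we call a loop in $X^*$ \emph{essential} if it is not null-homotopic there.
By the conical structure, $X^*$ has the homotopy type of the link and shrinking the ball is a homotopy equivalence.
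Hence a homeomorphism of germs induces an isomorphism of the groups $\pi_1(X^*)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:toric}]
The two links have isomorphic fundamental groups.
If one of the germs is neither a Hirzebruch--Jung nor a cusp singularity, the graphs agree by Neumann's theorem.
Otherwise the germs belong to the same family, since the group is finite for the first family and infinite for the second, and the graphs agree by Theorem~\ref{thm:toric}.
In all cases the links bound the same oriented plumbing, so they are orientation-preserving homeomorphic, and so are the cones over them.
\end{proof}

From now on we measure norms and lengths in $\C^n$ with the maximum norm $\norm{\cdot}$.
Given $0<\epsilon<1$, we say that a loop $\gamma$ in $X^*$ based at $z$ is \emph{$\epsilon$-short} if
\[
\norm{z}<\epsilon
\qquad\text{and}\qquad
\operatorname{length}(\gamma)<\epsilon\norm{z}.
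\]

\begin{lemma}\label{lem:short}
Short loops have the following properties.
\begin{enumerate}
\item\label{short:winding} If $\gamma$ is $\epsilon$-short and based at $z$, and $f$ is a coordinate of $\C^n$ such that $|f(z)|\geq\epsilon\norm{z}$, then $f$ does not vanish on $\gamma$ and has winding number zero along $\gamma$.
\item\label{short:invariance} If $\phi$ is an inner bilipschitz homeomorphism of normal surface germs, there is a constant $K\geq1$ such that, for all small $\epsilon$, both $\phi$ and $\phi^{-1}$ send $\epsilon$-short loops to $K\epsilon$-short loops.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{short:winding} holds because $|f-f(z)|<|f(z)|$ on $\gamma$.
For part~\ref{short:invariance}, note that $\phi$ changes lengths and inner distances to $0$ by bounded factors, and recall that the inner distance from $z$ to $0$ is comparable to $\norm{z}$.
Indeed, by Whitney's condition~(b) the gradient of the Euclidean norm on $X^*$ has length tending to $1$ at $0$, so that the gradient line from $z$ to $0$ has length $O(\norm{z})$.
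\end{proof}

Let $\sigma=\R_{>0}^2$ and let $Q$ be the quadratic form $Q(a,b)=ab$ on $\R^2$, so that $Q$ is positive exactly on $\sigma\cup-\sigma$.

\begin{lemma}\label{lem:quadrant}
Let $\Phi$ be a linear automorphism of $\R^2$ preserving the union of the coordinate axes.
If $Q(w)<0$ and $Q(\Phi w)<0$ for some $w$, then $\Phi$ or $-\Phi$ preserves $\sigma$.
\end{lemma}

\begin{proof}
The matrix of $\Phi$ is diagonal or antidiagonal, so $Q\circ\Phi=cQ$ for a constant $c$.
Evaluating at $w$ gives $c>0$.
\end{proof}

In the next two sections we set $\e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$, and objects attached to $X'$ are marked with a prime.

\section{Proof of Theorem~\ref{thm:toric} for Hirzebruch--Jung singularities}
\label{sec:HJ}

A \emph{Hirzebruch--Jung singularity} is the germ at $0$ of $X=\C^2/G$, where $G$ is generated by $(x,y)\mapsto\big(\e(1/p)x,\e(q/p)y\big)$ for coprime integers $p\geq q\geq1$; we allow the smooth germ $p=q=1$.
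The complement $T=(\C^*)^2/G$ of the two axes of $X$ has fundamental group
\[
N=\Z^2+\Z\cdot\tfrac1p(1,q)\subset\R^2 .
\]
The class $(a,b)\in N$ is represented, through any point of $T$, by the \emph{standard loop} $\theta\mapsto\big(\e(a\theta)x,\e(b\theta)y\big)$, where $0\leq\theta\leq1$.
An invariant monomial $x^iy^j$ has winding number $ai+bj$ along this loop.
We have $\pi_1(X^*)=G=N/\Z^2$, so the loop is essential if and only if $(a,b)\notin\Z^2$.

We embed $X$ by the minimal set of monomials generating $\C[x,y]^G$.
These \emph{generators} are $x^p$, $y^p$, and some \emph{mixed} monomials $x^iy^j$ with $0<i,j<p$.
By minimality, no two of them have proportional exponent vectors.
For a mixed generator $u$ and $0<\epsilon<1$, set
\[
R_\epsilon(u)=\big\{z\in X \;\big|\; 0<|u(z)|<\epsilon,\ |f(z)|<\epsilon|u(z)|\text{ for all generators }f\neq u\big\}.
\]
For fixed $\epsilon$, these are disjoint open subsets of $T$.
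Each is defined by affine inequalities in $(\log|x|,\log|y|)$, so if it is nonempty then its inclusion in $T$ is a homotopy equivalence.

\begin{lemma}\label{lem:HJ}
Let $\epsilon>0$ be small.
\begin{enumerate}
\item\label{HJ:location} An essential $\epsilon$-short loop is based in some $R_\epsilon(u)$ and is contained in $T$, and its class $w\in N$ satisfies $Q(w)<0$.
\item\label{HJ:existence} Every point of $R_\epsilon(u)$ is the base point of an essential $2\pi p\epsilon$-short loop contained in $R_\epsilon(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be an essential $\epsilon$-short loop based at $z$, and call a generator $f$ \emph{large} if $|f(z)|\geq\epsilon\norm{z}$.
A generator of maximal modulus at $z$ is large.
By Lemma~\ref{lem:short}, large generators have no zero on $\gamma$ and have winding number zero.
If $x^p$ were large, $x$ would return to its initial value, with winding number zero, along a lift of $\gamma$ to $\C^*\times\C$.
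As $G$ acts faithfully on $x$, this lift would be a closed null-homotopic loop, which is impossible.
The same goes for $y^p$.
Hence all large generators are mixed, $\gamma$ lies in $T$, and its class $w\neq0$ is orthogonal to their exponent vectors.
It follows that $Q(w)<0$ and that there is only one large generator $u$, so that $z\in R_\epsilon(u)$.
This proves~\ref{HJ:location}.

For~\ref{HJ:existence}, write $u=x^iy^j$.
Since $p$ divides $i+qj$ and $0<j<p$, the vector $w=\frac1p(j,-i)$ belongs to $N\setminus\Z^2$.
Along the standard loop of class $w$ through $z\in R_\epsilon(u)$, the generator $u$ is constant, while every other generator travels at constant speed at most $p$ times around a circle of radius less than $\epsilon|u(z)|=\epsilon\norm{z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric} for Hirzebruch--Jung singularities]
The fundamental groups give $p=p'$.
There is nothing to prove if $q=q'=1$, so by symmetry we assume that $q>1$.
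Then the invariant monomial $x^{p-q}y$ has degree less than $p$.
Give $x$ the weight $1$ and $y$ an irrational weight $\beta$, so close to $1$ that $x^{p-q}y$ has smaller weight than $x^p$ and $y^p$.
There is a unique generator $u$ of least weight, and it is mixed.
Fix a small $\epsilon$.
For $\delta$ small enough, the set $R=R_\epsilon(u)$ contains the real hypersurface
\[
W=\big\{|y|=|x|^\beta,\ 0<|x|<\delta\big\}/G ,
\]
because $|x^iy^j|=|x|^{i+\beta j}$ on $W$.

Let us construct $\Phi$, and set $\epsilon'=2\pi pK\epsilon$.
By Lemmas~\ref{lem:HJ}\ref{HJ:existence} and~\ref{lem:short}\ref{short:invariance}, each point of $\phi(R)$ is the base point of an essential $\epsilon'$-short loop.
As $R$ is connected, Lemma~\ref{lem:HJ}\ref{HJ:location} shows that $\phi(R)$ lies in a single set $R'=R'_{\epsilon'}(u')$.
The same argument gives $\phi^{-1}(R')\subset T$.
The composition
\[
N=H_1(R)\xrightarrow{\ \Phi=\phi_*\ }H_1(R')=N'\xrightarrow{\ (\phi^{-1})_*\ }H_1(T)=N
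\]
is the identity, and both lattices have rank two, so $\Phi$ is an isomorphism.
We extend it linearly to $\R^2$.
Applying Lemma~\ref{lem:HJ}\ref{HJ:location} to one of the loops in $R$ given by Lemma~\ref{lem:HJ}\ref{HJ:existence}, and to its image, we obtain a class $w$ with $Q(w)<0$ and $Q(\Phi w)<0$.

Let us now show that $\Phi$ preserves the union of the axes.
The hypersurface $W$ cuts the punctured neighborhood $B=\big(\{|x|<\delta,\ |y|<\delta^\beta\}\setminus\{0\}\big)/G$ into the two closed subsets
\[
B_1=B\cap\{|x|^\beta\leq|y|\}
\qquad\text{and}\qquad
B_2=B\cap\{|y|\leq|x|^\beta\}.
\]
A standard loop in $W$ of class $e_1=(1,0)$ bounds a disc in $B_1$, on which $y$ is constant.
Likewise, one of class $e_2=(0,1)$ bounds a disc in $B_2$.
Let $D$ be a punctured disc around $0$ in the axis $\{x=0\}$ of $X'$, so small that $\phi^{-1}(D)\subset B$.
The set $\phi^{-1}(D)$ is connected, and it avoids $W$ because $\phi(W)\subset T'$.
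It therefore avoids $B_l$ for some $l\in\{1,2\}$.
Thus the function $x^p$ of $X'$ has no zero on the images of the discs in $B_l$ that are close to $0$.
Its winding number along their boundaries is then zero, which means that the first coordinate of $\Phi e_l$ vanishes.
Arguing in the same way with the other axis, we find a zero in each row of the matrix of $\Phi$.
Being invertible, this matrix is diagonal or antidiagonal.

By Lemma~\ref{lem:quadrant}, one of the maps $\pm\Phi$ preserves $\sigma$.
It permutes $e_1$ and $e_2$, since these vectors are primitive in both $N$ and $N'$.
After possibly exchanging $x$ and $y$ we thus have $N=N'$, that is, $G=G'$.
\end{proof}

\begin{remark}
Take $X'=X$ and $q>1$, so that $p\geq3$.
The proof gives $\Phi^2=\mathrm{id}$, so $\phi$ acts on $\pi_1(X^*)\cong\Z/p$ as multiplication by some $r$ with $r^2\equiv1$.
A self-map of a lens space with this action has degree $r^2$ modulo $p$, hence $\phi$ itself preserves the orientation.
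In particular, the orientation-reversing bilipschitz self-maps mentioned in the last remark of \cite{FP25} cannot exist when $q>1$.
\end{remark}

\section{Proof of Theorem~\ref{thm:toric} for cusp singularities}
\label{sec:cusp}

Let us recall Hirzebruch's construction of the \emph{cusp singularities}, referring to \cite[\S2]{Hir73} and \cite[\S4.1]{Oda88} for the facts in the next two paragraphs.
The data are a lattice $N\subset\R^2$ and a matrix $A=\operatorname{diag}(\lambda,\lambda^{-1})$, with $\lambda>1$, such that $AN=N$.
The form $Q$ is $A$-invariant and has no zero on $N\setminus\{0\}$.
Let $(v_i)_{i\in\Z}$ be the successive points of $N$ on the boundary of the convex hull $\Theta$ of $N\cap\sigma$.
Each pair $(v_i,v_{i+1})$ is a basis of $N$, the cones spanned by these pairs cover $\sigma$, and
\[
v_{i-1}+v_{i+1}=b_iv_i,\qquad Av_i=v_{i+k},
\]
for some integers $k\geq1$ and $b_i\geq2$.
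The \emph{degree} $d=\sum_{i=1}^k(b_i-2)$ is positive.

These cones define a smooth toric surface, which is the union of the torus $\C^2/N$ and of an infinite chain $E=\sum E_i$ of rational curves with $E_i^2=-b_i$.
For $\mu\in\operatorname{Hom}(N,\Z)$, the monomial $\chi^\mu(z)=\e(\mu(z))$ has order $\mu(v_i)$ along $E_i$ and winding number $\mu(w)$ along a loop of class $w\in N$.
For large $c$, the group $\langle A\rangle$ acts freely and properly discontinuously on the open set
\[
V=E\cup\big\{z\in\C^2\;\big|\;\operatorname{Im}z\in\sigma,\ Q(\operatorname{Im}z)>c\big\}/N .
\]
The quotient $V/\langle A\rangle$ is the minimal resolution of the cusp $(X,0)$, with exceptional divisor $Z=E/\langle A\rangle$.
Thus $(X,0)$ depends only on the isomorphism class of the triple $(N,\sigma,\langle A\rangle)$, and $\pi_1(X^*)=N\rtimes\langle A\rangle$.

Denote by $F\colon V\to X\subset\C^n$ the natural map, whose zero set is $E$.
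A cusp is a minimally elliptic singularity with fundamental cycle $Z$, and $Z^2=-d$.
Laufer's theorem \cite[Theorem~3.13]{Lau77} says that, when $Z^2\leq-2$, the maximal ideal of a minimally elliptic singularity generates $\mathcal O(-Z)$ on the minimal resolution.
In other words:
\begin{equation}\label{eq:Laufer}
\text{if $d\geq2$, the coordinates of $F$ generate the ideal sheaf $\mathcal O_V(-E)$.}
\end{equation}

We call a nonzero element of $N$ \emph{short} if the corresponding free homotopy class of loops in $X^*$ contains an $\epsilon$-short loop for every $\epsilon$.

\begin{lemma}\label{lem:cusp_existence}
There exists a short $w\in N$ with $Q(w)<0$.
\end{lemma}

\begin{proof}
Expand $F$ in a Laurent series $\sum c_\mu\chi^\mu$ on the Reinhardt domain $V\setminus E$.
This is also its Taylor series at each point $E_i\cap E_{i+1}$, in the monomial coordinates dual to $(v_i,v_{i+1})$.
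Since $F$ vanishes on $E$, every $\mu$ with $c_\mu\neq0$ is positive on all the $v_i$, hence on $\sigma$.

Let $(s,t)$ be the coordinates dual to $(v_0,v_1)$, with weights $1$ and $\sqrt2$.
Let $\chi^\mu=s^lt^m$ be the unique monomial of least weight $\rho$ occurring in $F$.
It is constant along the loop
\[
\theta\longmapsto\big(\delta\,\e(m\theta),\ \delta^{\sqrt2}\,\e(-l\theta)\big),
\]
whose class is $w=mv_0-lv_1\neq0$.
As $\delta\to0$, we have $\norm{F}\sim\norm{c_\mu}\delta^\rho$ on this loop, and its image under $F$ has length $o(\delta^\rho)$.
So $w$ is short.
Since $\mu(w)=0$, we have $w\notin\pm\sigma$, that is, $Q(w)<0$.
\end{proof}

\begin{lemma}\label{lem:cusp_location}
If $d\geq2$, then every short $w\in N$ satisfies $Q(w)<0$.
\end{lemma}

\begin{proof}
For $j\geq2$, lift a $\frac1j$-short loop of class $w$ to a loop $\gamma_j$ in $V\setminus E$.
Its class $w_j\in N$ lies in the $\langle A\rangle$-orbit of $w$, so $Q(w_j)=Q(w)$.
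Since $Z$ is compact, by choosing the lifts and passing to a subsequence we can assume that the base points converge to a point $P\in E$.

By~\eqref{eq:Laufer}, the projectivization of $F$ extends to a holomorphic map $g\colon V\to\mathbb P^{n-1}$, which has degree $-E\cdot E_i=b_i-2$ on $E_i$.
Let $S\subset E$ be the fiber of $(F,g)$ through $P$, and let $C$ be the connected component of $P$ in $S$.
As $S$ contains no curve $E_i$ with $b_i>2$, the set $C$ is a point or a finite chain of curves with $b_i=2$.
Shortness implies that $(F,g)$ tends to $(0,g(P))$ uniformly on $\gamma_j$.
So if $U$ is any compact neighborhood of $C$ with $U\cap S=C$, then for large $j$ the loop $\gamma_j$ avoids $\partial U$, and hence lies in $U$.

The $v_i$ such that $E_i$ meets $C$ all lie on one edge of $\Theta$, because $b_i=2$ means that $v_{i-1},v_i,v_{i+1}$ are collinear.
Let $\mu$ be the linear form equal to $1$ on this edge.
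It is integral since the edge contains a basis of $N$, and positive on $\sigma$ since $\Theta$ is convex.
Near $C$ the monomial $\chi^\mu$ is a reduced equation of $E$, so by~\eqref{eq:Laufer} the map $F/\chi^\mu$ is holomorphic and nowhere zero there.
By the maximum principle it has a constant value $h\neq0$ on $C$, and therefore it tends to $h$ uniformly on $\gamma_j$.

Let $f$ be a coordinate of $F$ for which the corresponding coordinate of $h$ is nonzero.
For large $j$, the function $f/\chi^\mu$ has winding number zero along $\gamma_j$.
So does $f$, by Lemma~\ref{lem:short}\ref{short:winding}, because $|f|/\norm{F}$ has a positive limit on $\gamma_j$.
Hence $\mu(w_j)=0$, which gives $w_j\notin\pm\sigma$ and $Q(w)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric} for cusp singularities]
Since $1$ is not an eigenvalue of $A$, the subgroup $N$ is the kernel of $\pi_1(X^*)\to H_1(X^*;\mathbb Q)$.
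Thus $\phi_*$ restricts to an isomorphism $\Phi\colon N\to N'$ such that $\Phi A\Phi^{-1}=(A')^{\pm1}$.
In particular $A$ and $A'$ have the same trace, and $\Phi$ preserves the union of the coordinate axes, which are their eigenlines.

Assume first that one of the degrees is at least $2$; by symmetry, say $d'\geq2$.
Let $w$ be given by Lemma~\ref{lem:cusp_existence}.
Then $\Phi w$ is short by Lemma~\ref{lem:short}\ref{short:invariance}, so $Q(\Phi w)<0$ by Lemma~\ref{lem:cusp_location}.
By Lemma~\ref{lem:quadrant}, one of the maps $\pm\Phi$ is an isomorphism from $(N,\sigma,\langle A\rangle)$ to $(N',\sigma,\langle A'\rangle)$.

If $d=d'=1$, the trace suffices.
After shifting the indices we have $b_0=3$ and $b_i=2$ for $0<i<k$.
Setting $w=v_1-v_0$, we find
\[
Av_0=v_k=v_0+kw
\qquad\text{and}\qquad
Aw=2v_k-v_{k-1}=v_0+(k+1)w,
\]
so that $A$ has trace $k+2$.
The same holds for $X'$.
Hence $k=k'$, and $v_i\mapsto v'_i$ extends to an isomorphism of the two triples.
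\end{proof}

\begin{remark}
The hypothesis $d\geq2$ cannot be removed from~\eqref{eq:Laufer}, whose conclusion implies that $(X,0)$ has multiplicity $-Z^2=d$, while a cusp is never smooth.
For the same reason \cite[Lemma~3.1]{FP25}, which is stated for all taut singularities, does not hold for the cusp with $(b_1,b_2,b_3)=(3,2,2)$.
The proof above covers the cusps of degree one because Lemma~\ref{lem:cusp_existence} holds in every degree and Lemma~\ref{lem:cusp_location} is needed for only one of the two germs.
\end{remark}

\end{document}
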